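# Quasimap wall-crossing without the Plücker map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wall-crossing formulas of Toda for stable quotients, and of Zhou for quasimaps, compare virtual classes after pushing them to a space of quasimaps to projective space. We embed the quasimap spaces of a smooth projective GIT quotient into moduli spaces of $\epsilon$-stable quotients and prove the wall-crossing formula there, in every genus and in both directions. The formula has new correction terms, given by $I$-functions with Schur class insertions, which the Plücker map kills. We also give two classes of targets for which a formula holds on the quasimap space itself, and show that such a lift of Zhou's formula cannot exist in general.

## 1. Introduction

This paper concerns the change of virtual classes under variation of the stability parameter $\epsilon$. The known formulas compare the images of the classes under two contractions. We remove both contractions and express the class on each side of a wall through the classes on the other side.

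### 1.1. Stable quotients and quasimaps

Let $\mathbb G=\mathbb G(r,n)$ be the Grassmannian and $\mathbb G\subset\mathbb P=\mathbb P^N$ its Plücker embedding. Toda [To] constructed the moduli spaces $\overline Q^\epsilon_{g,m}(\mathbb G,d)$ of $\epsilon$-stable quotients $\mathcal O_C^{\oplus n}\to\mathcal O_C^{\oplus n}/S$. For $r>1$ there is in general no morphism between spaces with different $\epsilon$ [PR], [Ma]. His comparison of virtual classes [To, Theorem 1.2] therefore takes the form
$$c_*\iota_*[\overline Q^{\epsilon}_{g,m}(\mathbb G,d)]^{\rm vir}=\iota_*[\overline Q^{\epsilon'}_{g,m}(\mathbb G,d)]^{\rm vir},\qquad \epsilon\ge\epsilon'.$$
Here $\iota$ replaces $S$ by $\wedge^rS$, and $c$ contracts rational tails to base points.

Stable quotients are a special case of quasimaps [CKM]. Let $W$ be an affine variety with local complete intersection singularities, acted on by a reductive group $G$ with $\mathbb C[W]^G=\mathbb C$. Let $\theta$ be a character whose semistable locus is non-empty, smooth and acted on freely. Then $X=W/\!/_\theta G$ is a smooth projective variety, which we call a *target*.

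Fix a genus $g$ and a wall $\epsilon=1/e$, where $e$ is a positive integer. Let $\beta$ be a curve class of degree $d$ with
$$2g-2+m+d/e>0.\tag{1.1}$$
We write $Q^-_m(X,\beta)$ for the space of $1/e$-stable quasimaps, and $Q^+_m(X,\beta)$ for the space in the next chamber to the right. Zhou [Zh] proved the following formula, conjectured by Ciocan-Fontanine and Kim:
$$\iota_*[Q^-_m(X,\beta)]^{\rm vir}=\sum_{k,\vec\beta}\frac1{k!}\,b_{k*}c_*\iota_*\Big(\prod_{i=1}^k{\rm ev}_{m+i}^*\mu_{\beta_i}(-\psi_{m+i})\cap[Q^+_{m+k}(X,\beta_0)]^{\rm vir}\Big).\tag{1.2}$$
Here and below, $\vec\beta$ runs over the decompositions $\beta=\beta_0+\dots+\beta_k$ in which $\beta_1,\dots,\beta_k$ have degree $e$. The map $\iota$ is induced by a projective embedding, $b_k$ turns $k$ markings into base points, and $\mu_\beta(z)=[zI_\beta(z)]_+$ is the polynomial part of $z$ times a coefficient of the $I$-function.

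The map $\iota$ retains only the length of each base point, and $c$ forgets the tails. Both can contract whole irreducible components of the moduli spaces.

### 1.2. The uncontracted formulas

A *map* from $X$ to $\mathbb G$ will mean an $r$-dimensional representation $U$ of $G$, with $\det U^\vee$ a positive power of $\theta$, and an equivariant morphism $W\to{\rm Hom}(U,\mathbb C^n)$ whose value is injective exactly at the stable points. We normalize $\theta=\det U^\vee$, which only rescales $\epsilon$. A map induces morphisms
$$j\colon Q^\pm_m(X,\beta)\to Q^\pm_m(\mathbb G,d).$$
Every target has a map for which all the morphisms $j$ are *closed embeddings* (Lemma 2.1). We abbreviate
$$Q^\pm_{m+k}=Q^\pm_{m+k}(\mathbb G,d-ke),\qquad D=Q^-_m(\mathbb P,d).$$

Our first result supplies a substitute for the missing morphisms (cf. Section 4).

**Theorem 1.1.** *There are explicit dimension-preserving homomorphisms*
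$$\Phi\colon A_*(Q^+_m)\to A_*(Q^-_m),\qquad \Psi\colon A_*(Q^-_m)\to A_*(Q^+_m)$$
*with the following properties.*

*(i) They are also defined on the preimages of any locally closed substack $Y\subset D$, compatibly with push-forward from closed substacks and restriction to open ones. They are the identity on $Q_m^+\cap Q_m^-$.*

*(ii) We have $\iota_*\Phi=c_*\iota_*$. In particular $\Phi=c_*$ when $r=1$.*

The operators $\Phi$ and $\Psi$ do not involve $X$. To state the formulas we need three more definitions.

First, let $p\colon\mathcal P^{(k)}\to Q^-_{m+k}$ parameterize subsheaves $S'\subset S$ of colength $e$ at each of the last $k$ markings and equal to $S$ elsewhere. The quotient $S/S'$ gives rank $e$ bundles $\mathcal V_1,\dots,\mathcal V_k$ on $\mathcal P^{(k)}$. Replacing $S$ by $S'$ and forgetting these markings gives $b_k\colon \mathcal P^{(k)}\to Q^-_m$. Let $\Lambda$ be the set of partitions with at most $e$ parts, all less than $r$, and let $s_\lambda$ denote the Schur polynomial in the Chern roots. By Lemma 3.1, for $\alpha\in A_*(Q^-_{m+k})$ and $\vec\lambda\in\Lambda^k$ there is a unique class $\alpha^{\vec\lambda}$ on $\mathcal P^{(k)}$ with
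$$p_*\Big(\prod_i s_{\lambda'_i}(\mathcal V_i)\cap\alpha^{\vec\lambda}\Big)=\delta_{\vec\lambda,\vec\lambda'}\,\alpha\qquad(\vec\lambda'\in\Lambda^k).\tag{1.3}$$
We set $b_{\vec\lambda}(\alpha)=b_{k*}\alpha^{\vec\lambda}$.

Second, for $\beta$ of degree $e$, let $F_\beta$ be the $\mathbb G_m$-fixed locus in the space of quasimaps from $\mathbb P^1$ to $X$ of class $\beta$ with no base point at $\infty$. Let $z$ be the weight of the cotangent line at $\infty$, and put $\mathcal V=H^1(\mathbb P^1,S(-\infty))$. Define
$$I_{\beta,\lambda}(z)={\rm ev}_{\infty*}\frac{s_\lambda(\mathcal V)\cap[F_\beta]^{\rm vir}}{{\rm Eu}(N^{\rm vir})},\qquad \mu_{\beta,\lambda}(z)=[zI_{\beta,\lambda}(z)]_+\in A^*(X)[z],\tag{1.4}$$
where ${\rm Eu}$ is the equivariant Euler class. For $\lambda=\emptyset$ these are $I_\beta$ and $\mu_\beta$.

Third, let $\mathcal T^+\to\mathbb G$ be the stack of degree $e$ quotients on a smooth one-pointed rational curve with no base point of length $e$. Attaching such tails gives
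$${\rm gl}_k\colon Q^+_{m+k}\times_{\mathbb G^k}(\mathcal T^+)^k\to Q^+_m.$$
The operator $\Psi$ is also defined after this base change. The virtual class of tails in $X$ determines classes $\nu_\beta(\psi)\in A_*(X\times_{\mathbb G}\mathcal T^+)[\psi]$ by a division with remainder; see (3.3). For $r=1$ and $H$ the hyperplane class, they are
$$\nu_\beta(\psi)=\frac{J_\beta(z)-J_\beta(-\psi)}{-z-\psi},\qquad J_\beta(z)=I_\beta(z)\prod_{a=1}^e(H+az)^n .$$

The following is our main result (cf. Section 5).

**Theorem 1.2.** *For every target $X$ and every map from $X$ to $\mathbb G$, we have*
$$j_*[Q^-_m(X,\beta)]^{\rm vir}=\sum_{k,\vec\beta,\vec\lambda}\frac1{k!}\,b_{\vec\lambda}\,\Phi\, j_*\Big(\prod_{i=1}^k{\rm ev}_{m+i}^*\mu_{\beta_i,\lambda_i}(-\psi_{m+i})\cap[Q^+_{m+k}(X,\beta_0)]^{\rm vir}\Big)\tag{1.5}$$
*in $A_*(Q^-_m)$, and*
$$j_*[Q^+_m(X,\beta)]^{\rm vir}=\sum_{k,\vec\beta}\frac1{k!}\,{\rm gl}_{k*}\Psi\, j_*\Big([Q^-_{m+k}(X,\beta_0)]^{\rm vir}\times_{X^k}\prod_{i=1}^k\nu_{\beta_i}(\psi_{m+i})\Big)\tag{1.6}$$
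*in $A_*(Q^+_m)$. Both formulas remain true after inserting $\psi$-classes and classes from $A^*(X)$ at the first $m$ markings.*

By (1.3), $\iota_*b_{\vec\lambda}$ vanishes unless every $\lambda_i$ is empty. Hence applying $\iota_*$ to (1.5) gives (1.2). The other terms can be non-zero even when (1.2) has no corrections at all (Subsection 6.1). For $X=\mathbb G$ with $r<n$, all corrections vanish and Toda's formula follows (Corollary 5.1).

### 1.3. Formulas on the quasimap spaces themselves

One would like to remove the closed embedding $j$ as well. This is possible in two cases, but not always.

**Theorem 1.3.** *(i) If $G={\rm GL}_r$ and $W$ is a closed invariant subvariety of ${\rm Hom}(\mathbb C^r,\mathbb C^n)$, then (1.5) holds without $j_*$, in the Chow group of $1/e$-stable degree $d$ quasimaps to $X$.*

*(ii) If $W$ is a representation of a connected group $G$, then (1.6) holds with $X$ in place of $\mathbb G$ and $j={\rm id}$. This includes smooth projective toric varieties and quiver flag varieties.*

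*(iii) For the Hirzebruch surface $X=\mathbb F_1$, there are a wall and a class $\beta$ satisfying (1.1) for which no homomorphism $A_*(Q^+_m(X,\beta))\to A_*(Q^-_m(X,\beta))$ lifts $c_*\iota_*$.*

We do not know whether (ii) extends to singular $W$. Unlike [Zh], we do not treat orbifold targets.

### 1.4. Relation to other works

The first comparison of virtual classes is due to Marian–Oprea–Pandharipande [MOP]. Before [Zh], formula (1.2) was proved for complete intersections in projective space in [CK2], [CJR]. For $r=1$, formula (1.5) is Zhou's theorem. In that case only our proof differs, since it uses no master space. The new statements are (1.5) for $r>1$ and (1.6) for all $r$.

For $X=\mathbb G$, Manolache [Ma] related the virtual classes through a space dominating both stable maps and stable quotients. She pointed out that this method does not extend directly to other GIT quotients. For toric targets, Cobos Rabano [Co] constructs a contraction on a closed substack of the space of stable maps. A derived version of $c$ is studied in [KMMP].

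The stack of semistable quasimaps used below appears in [Zh] and is studied for projective space by Stephens [St]. The series (1.4) are cohomological analogues of Okounkov's vertex functions with descendents [Ok]. The construction of $\Psi$ uses the Atiyah–Bott argument on Euler classes of strata [AB], and is a cycle-theoretic analogue of the window construction [HL].

### 1.5. Conventions

We work over $\mathbb C$. Chow groups have rational coefficients and are taken only of quotient stacks of finite type [EG], [Kr]. For classes on two stacks over a smooth variety $X$, we put $\alpha\times_X\eta=\Delta_X^!(\alpha\times\eta)$. Rational expressions in $z$ are expanded in $1/z$, and $[\;]_+$ denotes the polynomial part.

We call an operator depending on a base stack $B$ *natural* if it commutes with proper representable push-forward, flat pull-back, refined Gysin maps and Chern classes on $B$. The operators of Section 3 are built from these four operations and from inverses of natural isomorphisms. Hence they are natural, they commute with $\alpha\times_X(-)$, and those acting on different factors of a fiber product commute.

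## 2. Semistable quasimaps

### 2.1. Embedding into stable quotients

A quasimap is a pointed nodal curve $C$ with a morphism $u\colon C\to[W/G]$ such that $u^{-1}([W/G]\setminus X)$ is finite and avoids the nodes and markings. Its degree is that of $L=u^*\theta$. The length of a point $x$ is the minimum of ${\rm ord}_x(u^*f)/a$ over $a>0$ and $f\in H^0(W,\theta^a)^G$. The $\epsilon$-stable quasimaps of a given class form a proper Deligne–Mumford stack with a perfect obstruction theory [CKM, Theorem 7.1.6].

**Lemma 2.1.** *A map from $X$ to $\mathbb G$ preserves degrees and lengths. The induced morphism $j$, from the stack of all quasimaps to $X$ of class $\beta$ to the stack of all quasimaps to $\mathbb G$, is representable and proper. Every $X$ has a map for which $j$ is a closed embedding for all $g,m,\beta$.*

*Proof.* The maximal minors of $W\to{\rm Hom}(U,\mathbb C^n)$ have no common zero on $X$. So the ring $\bigoplus_aH^0(W,\theta^a)^G$ is integral over the subring they generate. The length of $x$ is therefore the least order of vanishing of a minor. This is the length at $x$ of the torsion of $\mathcal O_C^{\oplus n}/S$, where $S=u^*U$.

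An automorphism of a quasimap is determined by its action on the curve, so $j$ is representable. Properness is smooth-local on the target of $j$, so we may add markings until the curve is stable. Then $j$ is the restriction, over an open substack, of a morphism between proper stacks of $\epsilon$-stable quasimaps with $\epsilon$ small.

For the last claim, take a faithful representation $U_0$ with trivial determinant and a trivial summand. Put $U=U_0\otimes\theta^{-a}$, which is again faithful. For $a$ large and divisible, $(\mathbb C[W]\otimes U^\vee)^G$ generates the bundle $U^\vee$ on $X$ and embeds $X$ in a Grassmannian. The maximal minors are semi-invariants of positive weight, so they vanish at unstable points. This defines a map from $X$ to $\mathbb G$.

Consider a family of quotients over any scheme. A lift to a family of quasimaps to $X$ consists of a reduction of $S$ to $G$ and a section of the associated $W$-bundle. Both are determined away from the base points, because $X\subset\mathbb G$ is a closed embedding. That open set is schematically dense, and ${\rm GL}_r/G$ and $W$ are separated, so the lift is unique. Thus $j$ is a proper monomorphism. ∎

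The first two assertions apply in particular to the Plücker map $\iota$.

### 2.2. The stack on the wall

**Definition 2.2.** A quasimap is *semistable* if all its base points have length at most $e$, and $\omega_C^{\log}\otimes L^{1/e}$ has non-negative degree on every component and positive degree on every component where $\deg L=0$. A *tail* is an unmarked smooth rational component of degree $e$ meeting the rest of the curve in one point.

By (1.1), the tails are pairwise disjoint, and they are exactly the components on which $\omega_C^{\log}\otimes L^{1/e}$ has degree zero.

Let $\mathcal Q_m(X,\beta)$ be the stack of semistable quasimaps. The number of components of the curves is bounded, so this stack is of finite type. It is a quotient stack because the curves are polarized by $\omega_C^{\log}\otimes L^{\epsilon}$ for rational $\epsilon>1/e$. It has two open substacks:

- $Q^+_m(X,\beta)$, where there is no base point of length $e$;
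- $Q^-_m(X,\beta)$, where there is no tail.

The usual obstruction theory relative to the stack of curves gives a virtual class on $\mathcal Q_m(X,\beta)$. It restricts to the virtual classes of $Q^\pm_m(X,\beta)$. We put $\mathcal Q_{m+k}=\mathcal Q_{m+k}(\mathbb G,d-ke)$.

The morphism $c$ extends to $c\colon\mathcal Q_m(\mathbb P,d)\to D$ (cf. [St, Section 3]). If $\rho$ contracts the divisor $\mathcal E$ of tails in the universal curve, it replaces $S$ by $\rho_*(S(-e\mathcal E))$. We regard $\mathcal Q_m$ as a stack over $D$ through $c\iota$.

### 2.3. Gluing tails

Let $\mathfrak M$ be the stack of pointed nodal curves with a non-negative degree assigned to each component, subject to the positivity condition of Definition 2.2. It is étale over the stack of nodal curves [Cos], and hence smooth.

A tail cannot degenerate within $\mathfrak M$. Indeed, $\omega_C^{\log}\otimes L^{1/e}$ would have degree zero on every component of the limit, so these components would be tails that meet. Hence the curves with a tail form a normal crossing divisor, whose local branches correspond to the tails. Let $\mathfrak M^{(k)}\to\mathfrak M$ be the finite unramified morphism given by the choice of $k$ ordered distinct tails.

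Let $\mathcal T(X,\beta)$ be the stack of quasimaps of class $\beta$ and degree $e$ from a smooth pointed rational curve $(T,\infty)$. It maps to $X$ by evaluation at $\infty$. Let $\mathbb L$ be the cotangent line at $\infty$ and $z=c_1(\mathbb L)$. Put $\mathcal T=\mathcal T(\mathbb G,e)$.

The base change of $\mathfrak M^{(k)}\to\mathfrak M$ to $\mathcal Q_m$ is the gluing morphism
$${\rm gl}_k\colon\mathcal Q_{m+k}\times_{\mathbb G^k}\mathcal T^k\to\mathcal Q_m .$$
It therefore has a refined Gysin map. For $\xi\in A_*(\mathcal Q_m)$ we set
$$\xi^{(k)}=({\rm gl}_k^!\xi)\big|_{Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k}.$$
The stack $Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k$ is an $S_k$-torsor over the locus with exactly $k$ tails. Let $\eta$ be an $S_k$-invariant class on it. Over the open locus with at most $k$ tails, the self-intersection formula gives
$$({\rm gl}_{k*}\eta)^{(k)}=k!\prod_{i=1}^k(-z_i-\psi_{m+i})\cap\eta.\tag{2.1}$$

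The virtual classes satisfy the splitting formula
$${\rm gl}_k^![\mathcal Q_m(X,\beta)]^{\rm vir}=\sum_{\vec\beta}[\mathcal Q_{m+k}(X,\beta_0)]^{\rm vir}\times_{X^k}\prod_{i=1}^k[\mathcal T(X,\beta_i)]^{\rm vir}.\tag{2.2}$$
As for stable maps [Be], this follows from the normalization sequence at the $k$ nodes, which map to $X$, together with base change and functoriality of virtual classes. These properties hold for Artin stacks [Kh].

## 3. Classes on tails and on punctual Quot schemes

For a stack $B$ over $\mathbb G$ we write $\mathcal T_B=B\times_{\mathbb G}\mathcal T$. By Lemma 2.1, the morphism $\mathcal T(X,\beta)\to\mathcal T_X$ is proper. We denote the push-forward of the virtual class by
$$J_\beta\in A_*(\mathcal T_X).$$

### 3.1. Punctual Quot schemes

Suppose that $B$ carries a family of quasimaps $S\subset\mathcal O_C^{\oplus n}$ with a distinguished marking $x$. Let $p\colon\mathcal P_B\to B$ be the projective morphism parameterizing subsheaves $S'\subset S$ with $\det S'=\det S(-ex)$. Put $\mathcal V=H^0(S/S')$.

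**Lemma 3.1.** *The map*
$$A_*(\mathcal P_B)\to A_*(B)^{\oplus\Lambda},\qquad\gamma\mapsto\big(p_*(s_\lambda(\mathcal V)\cap\gamma)\big)_{\lambda\in\Lambda}$$
*is an isomorphism.*

*Proof.* Let $\widetilde{\mathcal P}_B$ parameterize chains $S=S_0\supset\dots\supset S_e$ whose successive quotients are line bundles on $x$. It is a tower of $\mathbb P^{r-1}$-bundles over $B$, and it is proper over $\mathcal P_B$. Its hyperplane classes $h_1,\dots,h_e$ are the Chern roots of $\mathcal V$.

By the projective bundle formula, pushing forward against the monomials $\prod h_i^{a_i}$ with $0\le a_i<r$ gives an isomorphism $A_*(\widetilde{\mathcal P}_B)\cong A_*(B)^{\oplus r^e}$. The $s_\lambda$ with $\lambda\in\Lambda$ are linearly independent combinations of these monomials. Hence the map in the lemma has a natural section.

It remains to show that this section is surjective. Approximating $B$ by algebraic spaces and using noetherian induction, we may assume that $B$ is the spectrum of a field. Hermite normal form then paves $\mathcal P_B$ by affine spaces, indexed by the $(a_1,\dots,a_r)\in\mathbb Z_{\ge0}^r$ with sum $e$. There are $|\Lambda|$ of these, so $\dim A_*(\mathcal P_B)\le|\Lambda|$. The section is injective, and hence bijective. ∎

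### 3.2. Integration over tails

Let $\mathcal T'\to\mathcal T$ be the $\mathbb A^1$-bundle given by the choice of a point $0\in T\setminus\{\infty\}$. Let $u$ be a coordinate on $T$ with its zero at $\infty$ and its pole at $0$. A quasimap from $T$ to $\mathbb P$ is a vector-valued polynomial
$$v_0+v_1u+\dots+v_eu^e,\qquad v_0\ne0,$$
up to scale. So the Plücker map is a proper morphism from $\mathcal T'_B$ to the vector bundle
$$\pi\colon E=\bigoplus_{a=1}^e\mathcal O(1)^{\oplus(N+1)}\otimes\mathbb L^{a}\to B\times B\mathbb G_m .$$

Let $\eta\in A_*(\mathcal T_B)$, with pull-back $\eta'$ to $\mathcal T'_B$. Write $\iota_*\eta'=\pi^*f(z)$ with $f(z)\in A_*(B)[z]$, and define
$$\int\eta=\frac{z\,f(z)}{{\rm Eu}(E)}=\frac{z\,f(z)}{\prod_{a=1}^e(H+az)^{N+1}}\in A_*(B)[z^{\pm1}].\tag{3.1}$$
On $\mathcal T$ we have the rank $e$ bundle $\mathcal V=H^1(T,S(-\infty))$.

**Lemma 3.2.** *We have $\int s_\lambda(\mathcal V)\cap J_\beta=zI_{\beta,\lambda}(z)$.*

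*Proof.* The pull-back of $\mathcal T(X,\beta)$ to $\mathcal T'$ is the quotient by $\mathbb G_m$ of the space of quasimaps used in (1.4). By virtual localization [GP], after inverting $z$ its virtual class is the push-forward of $[F_\beta]^{\rm vir}/{\rm Eu}(N^{\rm vir})$. The locus $F_\beta$ maps to the zero section of $E$. Hence $f(z)={\rm Eu}(E)\,I_{\beta,\lambda}(z)$. ∎

Now let $B$ be as in Subsection 3.1. It maps to $\mathbb G$ by evaluation at $x$, and we write $\psi$ for the cotangent class at $x$. Using Lemma 3.1, define
$$R\colon A_*(\mathcal T_B)\to A_{*+1}(\mathcal P_B)$$
by
$$p_*\big(s_\lambda(\mathcal V)\cap R(\eta)\big)=\Big[\int s_\lambda(\mathcal V)\cap\eta\Big]_+\Big|_{z=-\psi}\qquad(\lambda\in\Lambda).\tag{3.2}$$

The operator $R$ undoes the motion of a base point onto a tail, in the following sense. Let $\Theta=[\mathbb A^1/\mathbb G_m]$, with coordinate $t$. The deformation to the normal cone of $x\subset C$ gives a family of quasimaps over $B\times\Theta$. Over $t\neq0$ it is the given family. Over $t=0$ it has a constant rational component $T$, attached at $x$ and carrying the marking.

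Put $Z_B=\mathcal P_{B\times\Theta}$, and let $Z^0_B$ be its restriction to $t=0$. The complement of $Z_B^0$ is $\mathcal P_B$. Restricting $S'$ to $T$ gives a proper morphism $i\colon Z_B^0\to\mathcal T_B$. The two bundles called $\mathcal V$ agree on $Z^0_B$, because $S|_T$ is trivial and $\mathcal O_T(-\infty)$ has no cohomology. Write $t^!$ for the Gysin map to $t=0$.

**Lemma 3.3.** *For $\zeta\in A_*(Z_B)$ we have $R(i_*t^!\zeta)=\zeta|_{\mathcal P_B}$.*

*Proof.* The divisor $t=0$ in $B\times\Theta$ is $B\times B\mathbb G_m$, and its normal bundle has first Chern class $-z-\psi$. So $t^!$ identifies $A_*(B\times\Theta)$ with $A_*(B)[z]$, and restriction to $t\ne0$ becomes the substitution $z=-\psi$. Therefore
$$p_*\big(s_\lambda(\mathcal V)\cap\zeta|_{\mathcal P_B}\big)=p_*\big(s_\lambda(\mathcal V)\cap t^!\zeta\big)\big|_{z=-\psi}.$$
By (3.2), it suffices to show that $\int i_*\gamma=p_*\gamma$ for every $\gamma\in A_*(Z^0_B)$.

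Once the point $0$ is chosen, the Plücker image of a point of $Z^0_B$ is $v_0(1-au)^e$, where $a\in\mathbb L$ is the position of the base point. This formula defines a closed embedding $\kappa\colon\mathbb L\to E$ over $B\times B\mathbb G_m$ which preserves the zero sections. The class $\iota_*(i_*\gamma)'$ is obtained by pulling $p_*\gamma$ back to $\mathbb L$ and applying $\kappa_*$. Its product with $z$ is thus the push-forward of $p_*\gamma$ along the zero section of $E$. This says that $zf(z)={\rm Eu}(E)\,p_*\gamma$, as required. ∎

### 3.3. Division by the normal class

In this subsection $\mathbb G$ may be replaced by any target $V/\!/K$, where $V$ is a representation of a connected group $K$. The Grassmannian is the case $V={\rm Hom}(\mathbb C^r,\mathbb C^n)$, $K={\rm GL}_r$.

The $K$-bundles on $\mathbb P^1$ are the bundles $P_\chi$ induced by dominant cocharacters $\chi$. This stratifies the smooth stack of triples $(T,\infty,P)$. The stratum of $\chi$ is smooth, with normal space $N_\chi=H^1(T,{\rm ad}\,P_\chi)$. Let $\mathcal T_\chi\subset\mathcal T$ be its preimage and $i_\chi^!$ the refined Gysin map. Only finitely many $\mathcal T_\chi$ are non-empty, by boundedness of quasimaps [CKM].

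Let $V^{\ge0}\subset V$ and $K^{\ge0}\subset K$ be the subspace and the parabolic subgroup of non-negative $\chi$-weight. Put $F_\chi=(V^{\ge0}\cap V^{s})/K^{\ge0}$, where $V^s$ is the stable locus. Evaluation at $\infty$ gives a linear surjection
$$H^0(T,P_\chi\times_KV)\to V^{\ge0}.$$
It also gives a surjection ${\rm Aut}(T,\infty,P_\chi)\to K^{\ge0}\times\mathbb G_m$ with unipotent kernel. Thus $\mathcal T_\chi\to F_\chi\times B\mathbb G_m$ is the composite of an affine bundle and a gerbe with unipotent band. It follows that for every $B$ over $\mathbb G$,
$$A_*(B\times_{\mathbb G}\mathcal T_\chi)=A_*(B\times_{\mathbb G}F_\chi)[z].$$

The class ${\rm Eu}(N_\chi)\in A^*(F_\chi)[z]$ has a non-zero rational leading coefficient. Indeed, if $\mathbb G_m$ acts trivially on the fiber of $\mathcal O(-a)$ at $\infty$, then $H^1(\mathcal O(-a))$ has the basis $u^{-1},\dots,u^{-(a-1)}$, whose weights are non-zero. We can therefore define
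$$q\colon A_*(\mathcal T_B)\to\bigoplus_\chi A_*(B\times_{\mathbb G}F_\chi)[z],\qquad q(\eta)=\Big(\Big[\frac{i_\chi^!\eta}{{\rm Eu}(N_\chi)}\Big]_+\Big)_\chi .$$

**Lemma 3.4.** *The map $q$ is an isomorphism.*

*Proof.* Add the strata one at a time, so that each is closed in the union obtained so far. By the self-intersection formula, the $\chi$-component of $q$ is a left inverse of push-forward from the stratum of $\chi$. So each excision sequence is split short exact, and the lemma follows by induction. ∎

Given the first Chern class $\psi$ of a line bundle on $B$, define
$$\partial\eta=q^{-1}\Big(\Big[\frac{i_\chi^!\eta}{(-z-\psi)\,{\rm Eu}(N_\chi)}\Big]_+\Big)_\chi,\qquad \nu_\beta(\psi)=\partial J_\beta.\tag{3.3}$$
In the second formula $B=X$ and $\psi$ is a formal variable. In (1.6), $\nu_\beta$ is restricted to $X\times_{\mathbb G}\mathcal T^+$. By construction,
$$\partial\big((-z-\psi)\eta\big)=\eta.\tag{3.4}$$

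## 4. Proof of Theorem 1.1

We write $R_k$ and $\partial_k$ for the operators $R$ and $\partial$ applied to all $k$ factors of $Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k$.

### 4.1. Construction of $\Phi$

Define $\widetilde\Phi\colon A_*(\mathcal Q_m)\to A_*(Q^-_m)$ by
$$\widetilde\Phi(\xi)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,b_{k*}R_k(\xi^{(k)}).\tag{4.1}$$

**Proposition 4.1.** *The class $\widetilde\Phi(\xi)$ depends only on the restriction of $\xi$ to $Q^+_m$.*

*Proof.* Take a semistable quasimap with a chosen base point $x$ of length $e$. Saturate $S$ at $x$ and make $x$ a marking. The degree of $\omega_C^{\log}\otimes L^{1/e}$ on each component does not change. So the result is semistable unless $x$ was on a tail. In that case it is a semistable quasimap with one constant rational component inserted at the last marking. The stack of all such objects is $\mathcal Q_{m+1}\times\Theta$, with the family of Subsection 3.2. The identification is given by contracting the extra component and recording the divisor on which it exists.

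Reversing this operation gives a representable morphism
$$h\colon Z:=Z_{\mathcal Q_{m+1}}\to\mathcal Q_m$$
with image $\mathcal Q_m\setminus Q^+_m$.

The morphism $h$ is proper. For the target $\mathbb P$, the stack $Z$ is the locus of points $x$ such that all coordinates vanish on the divisor $ex$. This is closed in the universal base locus, and hence finite over $\mathcal Q_m(\mathbb P,d)$. In general $Z$ is proper over its analogue for $\mathbb P$ by Lemma 2.1. So $\iota h$ is proper, and therefore $h$ is proper.

By excision, it now suffices to prove that $\widetilde\Phi(h_*\zeta)=0$ for all $\zeta\in A_*(Z)$. Put
$$B_k=Q^-_{m+1+k}\times_{\mathbb G^k}\mathcal T^k.$$
Let $\zeta_k\in A_*(Z_{B_k})$ be obtained by applying to $\zeta$ the Gysin map ${\rm gl}_k^!$ of $\mathcal Q_{m+1}$ and restricting. Set
$$a_k=b_{k+1\,*}R_k\big(\zeta_k|_{\mathcal P_{B_k}}\big)\in A_*(Q^-_m).$$

On the stacks of curves, forgetting $x$ is a smooth morphism. The divisor of tails pulls back to the union of $t=0$ and the divisor of tails not containing $x$. Hence the fiber product of $Z$ and $Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k$ over $\mathcal Q_m$ is a disjoint union of $k+1$ pieces. Since ${\rm gl}_k^!$ commutes with $h_*$, each piece contributes to $b_{k*}R_k((h_*\zeta)^{(k)})$ as follows.

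- On one piece, $x$ lies on none of the $k$ tails. There are no other tails, so $t\neq0$. The piece is $\mathcal P_{B_k}$, and the Gysin pull-back of $\zeta$ is $\zeta_k|_{\mathcal P_{B_k}}$. By naturality of $R_k$, the contribution is $a_k$.
- On each of the other $k$ pieces, $x$ lies on a specified tail. The piece is $Z^0_{B_{k-1}}$, it maps by $i$, and the Gysin pull-back of $\zeta$ is $t^!\zeta_{k-1}$. Apply $R$ to that tail first. By Lemma 3.3, the contribution is $a_{k-1}$.

Therefore
$$\widetilde\Phi(h_*\zeta)=\sum_{k\ge0}\frac{(-1)^k}{k!}(a_k+k\,a_{k-1})=0.\qquad∎$$

The restriction $A_*(\mathcal Q_m)\to A_*(Q^+_m)$ is surjective, so we may define $\Phi$ by
$$\Phi(\xi|_{Q^+_m})=\widetilde\Phi(\xi).$$

Let $Y\subset D$ be locally closed. Its preimages in $Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k$ and in $\mathcal P^{(k)}$ are pulled back from the same substack of $Q^-_{m+k}$. Its preimage in $Z$ is pulled back from $\mathcal Q_{m+1}$. So (4.1) and the above proof apply over $Y$, and naturality gives the compatibilities in Theorem 1.1 (i). Over the locus with no base point of length $e$, only the term $k=0$ occurs, so $\Phi$ is the identity there.

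### 4.2. Comparison with the contraction

**Proposition 4.2.** *We have $\iota_*\Phi=c_*\iota_*$.*

*Proof.* The morphism $\iota b_k$ factors through $p\colon\mathcal P^{(k)}\to Q^-_{m+k}$. By (3.2) with $\lambda=\emptyset$ and the definition (3.1), we get $\iota_*\widetilde\Phi=\widetilde\Phi\,\iota_*$. So we may assume that $\mathbb G=\mathbb P$, and we must show that $\Phi=c_*$.

Let $V\subset Q^+_m$ be an integral closed substack and put $Y=c(V)$. Both $\Phi[V]$ and $c_*[V]$ are defined in $A_{\dim V}(Y)$. Since $\dim Y\le\dim V$, they can be compared on any dense open substack of $Y$. We may thus assume that every point of $Y$ has exactly $l$ base points of length $e$.

Over $Y$, a semistable quasimap has at most $l$ tails, and a point of $Q^+_m$ has exactly $l$. So $[V]$ is the restriction of a class $\xi={\rm gl}_{l*}\eta$, where $\eta$ is an $S_l$-invariant class on $B\times_{\mathbb P^l}\mathcal T^l$. Here $\mathbb P^l$ denotes the $l$-fold product of $\mathbb P$, and $B=b_l^{-1}(Y)$ is finite over $Y$. We have $\xi^{(k)}=0$ for $k\ne l$.

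For a Laurent polynomial $f$, the value of $[(z+\psi)f]_+$ at $z=-\psi$ is the coefficient ${\rm Res}_zf$ of $z^{-1}$. Hence (2.1) and (4.1) give
$$\Phi[V]=b_{l*}\,{\rm Res}_{z_1,\dots,z_l}\int\!\cdots\!\int\eta .$$
On the other hand,
$$c_*[V]=b_{l*}\,{\rm pr}_{B*}\big(\eta|_{B\times_{\mathbb P^l}(\mathcal T^+)^l}\big).$$

Translations of $T$ change $v_1$ by multiples of $v_0$. So a fiber of $\mathcal T^+\to\mathbb P$ is the weighted projective stack with $N$ weights equal to $1$ and $N+1$ weights equal to each of $2,\dots,e$. Its dimension is $w=(N+1)e-2$, and $z^w$ has degree $(e!)^{-(N+1)}$ on it. Also, by (3.1),
$$\int z^a=(e!)^{-(N+1)}z^{a-w-1}\big(1+O(1/z)\big).$$

The class $\eta$ is a sum of terms $z_1^{a_1}\cdots z_l^{a_l}\alpha$, with $\alpha\in A_*(B)$ and
$$\dim\alpha+\sum_i(w-a_i)=\dim V\ge\dim B.$$
If some $a_i<w$, the term contributes zero to both expressions. Otherwise every $a_i$ equals $w$, and the term contributes $(e!)^{-l(N+1)}b_{l*}\alpha$ to both. ∎

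### 4.3. Construction of $\Psi$

As in Subsection 3.3, $\mathbb G$ may here be any target $V/\!/K$.

**Proposition 4.3.** *The map*
$$A_*(\mathcal Q_m)\to\bigoplus_{k\ge0}A_*\big(Q^-_{m+k}\times_{\mathbb G^k}\mathcal T^k\big)^{S_k},\qquad\xi\mapsto(\partial_k\xi^{(k)})_k\tag{4.2}$$
*is an isomorphism. The same holds over any locally closed $Y\subset D$, and after any base change along the evaluation maps.*

*Proof.* Filter $\mathcal Q_m$ by the open substacks with at most $k$ tails. The Chow group of the stratum with exactly $k$ tails is the $k$-th summand. Its push-forward map is $\eta\mapsto{\rm gl}_{k*}\eta/k!$. By (2.1) and (3.4), the map $\xi\mapsto\partial_k\xi^{(k)}$ is a left inverse. Hence every excision sequence is split short exact, and the claim follows by induction. The argument is unchanged by the base changes in the statement. ∎

For $\alpha\in A_*(Q^-_m)$, let $\sigma(\alpha)$ be the class whose image under (4.2) is $(\alpha,0,0,\dots)$. Define
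$$\Psi(\alpha)=\sigma(\alpha)|_{Q^+_m}.$$
Since (4.2) is natural and $\sigma(\alpha)$ extends $\alpha$, the operator $\Psi$ has the properties in Theorem 1.1 (i). This completes the proof of Theorem 1.1.

We will also need the inverse of (4.2).

**Lemma 4.4.** *Every $\xi\in A_*(\mathcal Q_m)$ satisfies*
$$\xi=\sum_{k\ge0}\frac1{k!}\,{\rm gl}_{k*}\,\sigma(\partial_k\xi^{(k)}),$$
*where $\sigma$ is the operator for $\mathcal Q_{m+k}$ after base change along $\mathcal T^k\to\mathbb G^k$.*

*Proof.* Let $\eta$ lie in the $k$-th summand of (4.2). We compute $\partial_l({\rm gl}_{k*}\sigma(\eta))^{(l)}$ for each $l$.

For $l<k$ it vanishes, since ${\rm gl}_{k*}\sigma(\eta)$ is supported on curves with at least $k$ tails. For $l\ge k$, the excess intersection formula expresses $({\rm gl}_{k*}\sigma(\eta))^{(l)}$ as a sum over the injections $\{1,\dots,k\}\to\{1,\dots,l\}$. Up to relabelling, each term is
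$$\prod_{i=1}^k(-z_i-\psi_{m+i})\cap\sigma(\eta)^{(l-k)}.$$
If $l>k$, applying $\partial$ to the other $l-k$ tails gives zero, by the definition of $\sigma$. If $l=k$, the result is $k!\,\eta$ by (3.4).

So the two sides of the lemma have the same image under (4.2). ∎

## 5. Wall-crossing formula

### 5.1. Proof of Theorem 1.2

Let $\delta$ be a product of $\psi$-classes and classes from $A^*(X)$ at the first $m$ markings. By Lemma 2.1 we may set
$$\xi=j_*\big(\delta\cap[\mathcal Q_m(X,\beta)]^{\rm vir}\big)\in A_*(\mathcal Q_m).$$
Since $j$ preserves degrees and lengths, $\xi$ restricts on $Q^\pm_m$ to $j_*(\delta\cap[Q^\pm_m(X,\beta)]^{\rm vir})$. The splitting formula (2.2) gives
$$\xi^{(k)}=\sum_{\vec\beta}j_*\Big(\big(\delta\cap[Q^-_{m+k}(X,\beta_0)]^{\rm vir}\big)\times_{X^k}\prod_{i=1}^kJ_{\beta_i}\Big).\tag{5.1}$$

By naturality, applying $\partial_k$ to (5.1) replaces each $J_{\beta_i}$ by $\nu_{\beta_i}(\psi_{m+i})$. Restricting the identity of Lemma 4.4 to $Q^+_m$ now gives (1.6), with the insertion $\delta$.

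Next we substitute (5.1) into (4.1). By Lemma 3.2 and the definitions (1.3) and (3.2),
$$\Phi j_*\big(\delta\cap[Q^+_m(X,\beta)]^{\rm vir}\big)=\sum_{l,\vec\beta,\vec\lambda}\frac{(-1)^l}{l!}\,b_{\vec\lambda}\,j_*\Big(\delta\prod_{i=1}^l{\rm ev}^*_{m+i}\mu_{\beta_i,\lambda_i}(-\psi_{m+i})\cap[Q^-_{m+l}(X,\beta_0)]^{\rm vir}\Big).\tag{5.2}$$

Condition (1.1) is unchanged when $(m,d)$ is replaced by $(m+k,d-ke)$. So we may apply (5.2) to each term on the right of (1.5), treating its $\mu$-classes as insertions. By naturality of Lemma 3.1, we have $b_{\vec\lambda}\,b_{\vec\lambda'}=b_{(\vec\lambda,\vec\lambda')}$. The terms with $s$ new markings in total then have coefficient
$$\sum_{k+l=s}\frac{(-1)^l}{k!\,l!},$$
which is zero for $s>0$. The term with $s=0$ is the left side of (1.5). ∎

**Corollary 5.1.** *If $r<n$, then*
$$\Phi[Q^+_m]^{\rm vir}=[Q^-_m]^{\rm vir},\qquad\Psi[Q^-_m]^{\rm vir}=[Q^+_m]^{\rm vir}.$$

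*Proof.* Take $X=\mathbb G$. The class $zI_{e,\lambda}(z)$ is homogeneous of degree
$$1+|\lambda|-ne\le1-(n-r+1)e<0,$$
so $\mu_{e,\lambda}=0$. The stack $\mathcal T$ is unobstructed, so $J_e=1$, and (3.3) gives $\nu_e=0$. ∎

If $\epsilon\ge\epsilon'$ and $2g-2+m+\epsilon'd>0$, then every wall between $\epsilon$ and $\epsilon'$ satisfies (1.1). Composing the operators $\Phi$ over these walls and using Theorem 1.1 (ii) recovers Toda's formula.

### 5.2. Proof of Theorem 1.3 (i) and (ii)

For (i), let $Y\subset D$ be the closed substack of quasimaps satisfying the homogeneous equations of $X\subset\mathbb P$. A stable quotient lies over $Y$ exactly when the generic points of its curve map to $X$. As $W$ is closed and the curve is reduced, this happens exactly when it is a quasimap to $[W/G]$.

Thus the preimage of $Y$ in $Q^-_m$ has the same points as the space of $1/e$-stable degree $d$ quasimaps to $X$, and so the same Chow groups. This also holds with $k$ further markings. The stack $\mathcal Q_m(X,\beta)$ lies over $Y$, so the proof of (1.5) can be carried out over $Y$. This proves (i).

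For (ii), the proof of (1.6) used only Subsections 2.3, 3.3 and 4.3. These apply with $X$ in place of $\mathbb G$. ∎

**Remark 5.2.** In case (ii), $i_\chi^!J_\beta$ is the Euler class of $H^1(T,P\times_GW)$. For a toric variety the normal spaces $N_\chi$ vanish, and
$$\nu_\beta(\psi)=\Big[\frac{{\rm Eu}\,H^1(T,P\times_GW)}{-z-\psi}\Big]_+ .$$

## 6. Examples

### 6.1. A correction killed by the Plücker map

Let $X\subset\mathbb G(2,5)$ be a smooth intersection of three Plücker hyperplanes, a Fano threefold of index two. The corresponding $W\subset{\rm Hom}(\mathbb C^2,\mathbb C^5)$ is a complete intersection of three quadrics, because its unstable locus has dimension $6<7$. For degree reasons, every $\mu_\beta$ in (1.2) vanishes.

Consider the wall $e=1$, where $Q^+$ is the space of stable maps. The fixed locus in (1.4) is the $\mathbb P^1$-bundle $p\colon F\to X$ of rank one quotients $\mathcal V$ of $S$. The moving part of the ambient tangent space has rank four. The three equations contribute a moving obstruction of rank three. All of these have weight one. With $h=c_1(\mathcal V)$, we get
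$$zI_{1,(a)}(z)=p_*\big(h^a(1+O(1/z))\big),\qquad a=0,1.$$
Hence $\mu_{1,\emptyset}=0$ and $\mu_{1,(1)}=1$. Theorem 1.3 (i) becomes
$$[Q^{\epsilon=1}_{g,m}(X,d)]^{\rm vir}=\sum_{k=0}^d\frac1{k!}\,b_{k*}\,p^*\,\Phi[\overline M_{g,m+k}(X,d-k)]^{\rm vir},$$
where $p$ is now the $(\mathbb P^1)^k$-bundle of Subsection 1.2.

For $(g,m,d)=(0,3,1)$, the term $k=1$ is the class of the five-dimensional locus of quasimaps with a base point. The lines on $X$ form a surface, so the locus without base points also has dimension five. The first locus is therefore an irreducible component of $Q^{\epsilon=1}_{0,3}(X,1)$, and its class there is non-zero. The Plücker map contracts it.

### 6.2. Proof of Theorem 1.3 (iii)

Write $\mathbb F_1=\mathbb C^4/\!/\mathbb G_m^2$, where the coordinates $x_0,x_1,y,s$ have weights
$$(1,0),\quad(1,0),\quad(0,1),\quad(-1,1),$$
and take $\theta=(1,3)$. Each component of a quasimap has a bidegree $(a,b)$ with $a,b\ge0$, and its degree is $a+3b$. The exceptional curve $\{s=0\}$ has bidegree $(1,0)$, and a fiber of the ruling has bidegree $(0,1)$.

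Take $g=m=0$, $\beta=(2,1)$ and $e=2$. Then $d=5$, so (1.1) holds. A fiber together with a double cover of the exceptional curve gives a point of $Q^+_0(X,\beta)$.

We claim that $Q^-_0(X,\beta)$ is empty. A reducible curve of genus zero has at least two components with a single node. One of them has $b=0$, and hence degree at most $2$, which violates $1/2$-stability. On an irreducible curve, $s$ is a section of a line bundle of degree $-1$, so $s=0$. The zero of $y$ is then a base point of length at least $3$, which also violates stability.

Thus $A_*(Q^-_0(X,\beta))=0$. On the other hand, $c_*\iota_*$ sends a point of $Q^+_0(X,\beta)$ to a zero-cycle of positive degree. So $c_*\iota_*$ has no lift. ∎
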